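\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem*{mainagain}{Theorem~\ref{thm:main} (restated)}

\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcI}{\mathcal{I}}

\begin{document}
\title{A Short Proof for Energy Minimization on Parallel Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jobs with release times and deadlines are to be scheduled, with preemption and migration, on $m$ machines that can be put to sleep. Antoniadis, Garg, Kumar and Kumar showed how to find a schedule of energy at most $2\opt+P$, where $\opt$ is the value of a linear programming relaxation and $P$ is the total processing time. We give a short proof of their theorem. We round the linear program to a collection of intervals and take each interval twice. This leaves too few machines only in the gaps between intervals. There, at most one job runs at a time, so the work can be slid to the two ends of the gap. No cut argument is needed, and the bound holds for a weaker relaxation than the original one.
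\end{abstract}

\section{Introduction}
A machine that is switched on uses energy even when it has nothing to do. A \emph{power-down mechanism} lets it sleep instead, at the price of a fixed charge for waking up again. A scheduler should therefore arrange the work so that idle periods are few and long.

In the problem $m|r_j;\overline{d}_j;\text{pmtn}|E$, each job has a release time, a deadline and a processing time. Jobs may be interrupted and moved between $m$ identical machines, but no job may run on two machines at once. An active machine uses one unit of energy per time unit, a sleeping machine uses none, and every wake-up costs $Q$. All deadlines must be met with as little energy as possible.

For one machine, Irani, Shukla and Gupta~\cite{ISG} gave a greedy $2$-approximation. Exact dynamic programs were found by Baptiste~\cite{Bap} for unit jobs and by Baptiste, Chrobak and D\"urr~\cite{BCD} for arbitrary jobs. Demaine et al.~\cite{Dem} solved the case of unit jobs on several machines. The general problem was recently shown to be NP-hard~\cite{Bid26}.

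The first constant approximation for the general problem is due to Antoniadis, Garg, Kumar and Kumar~\cite{AGKK}. They round a linear program to a collection of intervals, which they then extend until all jobs fit. Most of their proof goes into showing that the extension succeeds. It characterizes feasibility by forced volumes and deficient sets, follows a shrinking sequence of minimum cuts, and counts the intervals that overlap the last deficient set.

Two later results also give a bound of this form. Antoniadis, Kumar and Kumar~\cite{AKK} obtain the better ratio $2$ in pseudo-polynomial time, from a stronger linear program and a new rounding scheme that still relies on the extension procedure of~\cite{AGKK}. Bidlingmaier~\cite{Bid23} shows that a greedy algorithm uses at most twice the energy of an optimal schedule plus the total processing time. That algorithm is easy to state, but its analysis needs a cut characterization with upper and lower bounds, nested critical sets of time-slots, and an intricate realignment of the schedule between them.

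\subsection{Our Contribution}
Let $n$ be the number of jobs, $D$ the last deadline and $P$ the total processing time. Let $\opt$ be the value of the linear program in Section~\ref{sec:lp}. It is at most the value of the relaxation in~\cite{AGKK} and at most the energy of any schedule. The following statement, proved in Section~\ref{sec:main}, therefore contains the main theorem of~\cite{AGKK}.

\begin{theorem}\label{thm:main}
For every feasible instance on $m$ machines, a schedule of energy at most $2\opt+P$ can be computed in time polynomial in $n$ and $D$.
\end{theorem}

The proof compares supply and demand one time-slot at a time. Suppose the linear program has $m_t$ machines active in slot $t$. The jobs can be placed so that at most $\lceil m_t\rceil$ of them run in slot $t$, and rounding gives intervals that cover this slot at least $\lfloor m_t\rfloor$ times. So at most one machine is missing. If the slot is covered at all, doubling the intervals supplies that machine. If it is not, at most one job runs in it. What remains is a single-machine problem inside each gap, where no job can collide with itself. The only outside facts we use are the integrality of maximum flows and the polynomial solvability of flows and linear programs.

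Several ingredients come from~\cite{AGKK}: the linear program (of which we keep only a part), its round-robin rounding, paying a factor of two for one spare interval, and charging extensions to $P$. We phrase the rounding as systematic sampling~\cite{Mad}, which removes the need to uncross intervals. Collections of intervals that overlap every job's window are the single-machine \emph{skeletons} of~\cite{AKK}, where jobs are also pushed to the ends of a gap in the single-machine analysis. Our contribution is the slot-by-slot comparison, which replaces the whole analysis of cuts and deficient sets.

Theorem~\ref{thm:main} gives a $3$-approximation, so it does not match the ratio of~\cite{AKK}. The Appendix shows that the algorithm can be run in polynomial time without the factor $1+\epsilon$ that is lost in~\cite{AGKK}. Section~\ref{sec:main} does not depend on it.

\subsection{Further Related Work}
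Testing preemptive deadline feasibility by a maximum flow goes back to Horn~\cite{Horn}. Chang, Khuller and Mukherjee~\cite{CKM} round a linear program for active-time scheduling, a model without wake-up costs, and then use flow integrality to place the jobs, as we do. For one machine that can both sleep and change its speed there is a fully polynomial time approximation scheme~\cite{AHO}. The online version of our problem is studied in~\cite{Bid26}.

\section{Preliminaries}
Job $j_i$, $1\le i\le n$, has an integer processing time $p_i\ge1$ and a \emph{window} $W_i=[r_i,d_i]\subseteq[0,D]$ with integer endpoints. Jobs with $p_i=0$ are discarded. \emph{Slot} $t$ is $[t,t+1]$, for $t=0,\dots,D-1$. Machines are initially asleep, and the energy of a schedule is its total active time plus $Q$ times its number of wake-ups. As usual, running times may also depend polynomially on the number of bits in $m$ and $Q$.

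An \emph{assignment} gives each job $j_i$ exactly $p_i$ distinct slots inside $W_i$. The \emph{load} of a slot is the number of jobs it is given to.

An \emph{interval} is a set $I=[a,b]$ with integers $0\le a\le b\le D$, and its length is $|I|=b-a$. Single points are allowed. Two intervals \emph{overlap} if they have a point in common, even if it is only an endpoint. For a multiset $\mcI$ of intervals, the \emph{supply} of a slot is the number of members that contain the slot, and
\[
\cost(\mcI)=\sum_{I\in\mcI}(|I|+Q).
\]
Multisets are stored with multiplicities. Supply above $m$ does no harm, by the standard device of using the lowest-numbered machines first.

\begin{clm}\label{cl:stack}
Suppose that in some assignment the load of every slot is at most $m$ and at most its supply from $\mcI$. Then there is a schedule of energy at most $\cost(\mcI)$.
\end{clm}
\begin{proof}
Let $s_t$ be the supply of slot $t$, with $s_{-1}=0$. In slot $t$, keep exactly the first $\min(m,n,s_t)$ machines active and run the assigned jobs on them. The active time is at most $\sum_t s_t=\sum_{I\in\mcI}|I|$. The number of wake-ups at time $t$ is at most $\max(0,s_t-s_{t-1})$, and at least that many members of $\mcI$ start at $t$.
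\end{proof}

\section{Linear Programming Relaxation}\label{sec:lp}
There is a variable $x_I\ge0$, the \emph{weight} of $I$, for every interval $I$. There is a variable $f(i,t)\in[0,1]$ for every job $j_i$ and slot $t$ inside $W_i$; for other slots we set $f(i,t)=0$. Write $m_t=\sum_{I\supseteq[t,t+1]}x_I$. We minimize $\sum_I x_I(|I|+Q)$ subject to
\begin{align}
\sum_t f(i,t)&=p_i && 1\le i\le n,\label{eq:job}\\
\sum_i f(i,t)\le m_t&\le m && 0\le t<D,\label{eq:slot}\\
\sum_{I:\,I\cap W_i\neq\varnothing}x_I&\ge1 && 1\le i\le n.\label{eq:hit}
\end{align}
Any schedule gives a solution whose value is its energy: let $x_I$ count the machines that have $I$ as a maximal active period, and let $f(i,t)$ indicate whether $j_i$ runs in slot $t$. Thus the optimum value $\opt$ is a lower bound on the energy. Also $P\le\sum_t m_t\le\opt$ at an optimum solution.

The relaxation in~\cite[Section~5]{AGKK} has the same objective and includes \eqref{eq:job} and \eqref{eq:slot}. For every $[a,b]$ with $a<b$, it also requires the intervals overlapping $[a,b]$ to have weight at least $\lceil F/(b-a)\rceil$, where $F$ is the volume of work forced into $[a,b]$. For $[a,b]=W_i$ we have $F\ge p_i>0$, and \eqref{eq:hit} follows. Each solution of that relaxation is therefore a solution of ours with the same value.

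\section{Minimizing Energy on Parallel Machines}\label{sec:main}
Fix an optimum solution $(x,f)$. We round $f$ and $x$ independently and then reconcile the results.

\medskip\noindent{\bf Assigning jobs}: We first round the number of machines up.

\begin{lemma}\label{le:assign}
There is an assignment in which each slot $t$ has load at most $\lceil m_t\rceil\le m$.
\end{lemma}
\begin{proof}
Form a network with an arc of capacity $p_i$ from the source to each job $j_i$, an arc of capacity $1$ from $j_i$ to each slot inside $W_i$, and an arc of capacity $\lceil m_t\rceil$ from each slot $t$ to the sink. By \eqref{eq:job} and \eqref{eq:slot}, $f$ defines a flow that saturates all arcs leaving the source. The capacities are integers, so some integral flow does the same. This flow is the required assignment.
\end{proof}

\noindent{\bf Choosing intervals}: Next we round the number of machines down, while keeping an interval within reach of every job.

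\begin{lemma}\label{le:round}
There is a multiset $\mcC$ of intervals such that
\begin{enumerate}
\item[(a)] each slot $t$ has supply at least $\lfloor m_t\rfloor$,
\item[(b)] each window overlaps a member of $\mcC$, and
\item[(c)] $\cost(\mcC)\le\opt$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $-1\le t\le D$, let $U_t$ be the total weight of intervals that start at or before time $t$, and $V_t$ the total weight of those that end at or before $t$. Both sequences increase weakly from $0$ to $X=\sum_I x_I$, and $V_t\le U_t$. For $z\in[0,X)$ define the interval
\[
I(z)=\bigl[\,\min\{t:U_t>z\},\ \min\{t:V_t>z\}\,\bigr].
\]
It starts at or before $t$ iff $z<U_t$, and it ends after $t$ iff $z\ge V_t$. Hence
\begin{align*}
I(z)\text{ contains slot }t&\iff z\in[V_t,U_t),\\
I(z)\text{ overlaps }W_i&\iff z\in[V_{r_i-1},U_{d_i}).
\end{align*}
The first range has length $m_t$. The length of the second is the left side of \eqref{eq:hit}, which is at least $1$.

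Choose $\theta\in[0,1)$ uniformly at random, and let $\mcC$ consist of the intervals $I(z)$ with $z\in(\theta+\mathbb Z)\cap[0,X)$. A half-open range of length $\lambda$ always contains at least $\lfloor\lambda\rfloor$ points of $\theta+\mathbb Z$, and it contains $\lambda$ of them in expectation. So (a) and (b) hold for every $\theta$, and the expected cost is $\sum_t m_t+QX=\opt$. Some $\theta$ therefore satisfies (c). To find one, try the fractional parts of all $U_t$ and $V_t$: these include $0$, and $\mcC$ stays the same from each of them up to the next (or up to $1$).
\end{proof}

\noindent{\bf Doubling intervals}: Take the assignment of Lemma~\ref{le:assign}, and let $s_t$ be the supply of slot $t$ from $\mcC$. By (a), the load of slot $t$ is at most
\[
\lceil m_t\rceil\le\lfloor m_t\rfloor+1\le s_t+1 .
\]
Let $\mcC'$ contain two copies of each member of $\mcC$, so that $\cost(\mcC')\le2\opt$. If $s_t\ge1$, the load is at most $2s_t$, which is the supply from $\mcC'$. If $s_t=0$, the load is at most $1$.

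\medskip\noindent{\bf Extending intervals}: It remains to deal with the slots of supply zero.

\begin{lemma}\label{le:gap}
We can change the assignment and lengthen members of $\mcC'$ by at most $P$ in total, so that the load of every slot is at most $m$ and at most its supply.
\end{lemma}
\begin{proof}
A \emph{gap} is a maximal open interval $(g,h)$ of the real line that is disjoint from all members of $\mcC'$. We allow $g=-\infty$ and $h=+\infty$. If $g$ is finite then a member ends at $g$, and if $h$ is finite then a member starts at $h$. The slots of supply zero are exactly those whose interiors lie in gaps.

Fix a gap. Each of its slots holds at most one unit of work. If such a unit belongs to $j_i$, then $r_i\le g$ or $d_i\ge h$, because by (b) the window $W_i$ is not contained in the gap. Call the unit \emph{left} if $r_i\le g$, and \emph{right} otherwise.

Move the $k$ left units, keeping their order, to the slots $g,\dots,g+k-1$. Move the $l$ right units, keeping their order, to the slots $h-l,\dots,h-1$. Since $k+l\le h-g$, all these units again occupy distinct slots of the gap. A left unit moves no later than it was and no earlier than $g\ge r_i$, so it stays in its window. The same holds for right units by symmetry. Thus we still have an assignment, and the loads in the gap are still at most $1$.

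If $k>0$, extend one member ending at $g$ by $k$ slots to the right. If $l>0$, extend one member starting at $h$ by $l$ slots to the left. Every unit in the gap is now covered. Doing this in all gaps adds one slot per unit of work in a gap, hence at most $P$ slots. Loads and supplies outside the gaps do not change.
\end{proof}

The extension creates no new interval, so the final multiset costs at most $2\opt+P$. Claim~\ref{cl:stack} turns it into a schedule. The algorithm solves one linear program with $O(D^2+nD)$ variables, computes one maximum flow, tries $O(D)$ values of $\theta$ and makes one pass over the gaps. This completes the proof.

\begin{mainagain}
For every feasible instance on $m$ machines, a schedule of energy at most $2\opt+P$ can be computed in time polynomial in $n$ and $D$.
\end{mainagain}

\section{Conclusions}
The factor $2$ arises only from doubling, and the term $P$ only from the gaps. When $m=1$, every load is at most $1$ and doubling can be skipped. The same proof then gives $\opt+P$, as in the single-machine theorem of~\cite{AGKK}. It would be interesting to reach the ratio $2$ of~\cite{AKK} on parallel machines by an equally short argument.

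\appendix
\section*{Appendix}
\section{Running in Polynomial Time}
Let $T$ consist of $0$, $D$ and all release times and deadlines. It divides $[0,D]$ into $O(n)$ \emph{cells}, and each window is a union of cells. Call a solution of the linear program \emph{coarse} if every interval of positive weight has both endpoints in $T$, and each $f(i,\cdot)$ is constant on the slots of each cell.

\begin{clm}\label{cl:coarse}
The linear program has a coarse optimum solution.
\end{clm}
\begin{proof}
Choose $\phi\in(0,1)$ uniformly at random, and in each cell $K=[u,v]$ mark the point $\sigma_K=u+\phi|K|$. Let $\pi$ send the points of $[u,\sigma_K]$ to $u$ and those of $(\sigma_K,v]$ to $v$. This map is nondecreasing and fixes $T$. Starting from an optimum solution, transfer the weight of each interval $[a,b]$ to $[\pi(a),\pi(b)]$, which may be a single point. Let $x'$ be the expectation of the resulting weights.

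The image of $[a,b]$ contains $K$ iff $a\le\sigma_K<b$, which has probability $|[a,b]\cap K|/|K|$. So passing to $x'$ replaces each $m_t$ by its average over the cell. Averaging each $f(i,\cdot)$ over every cell as well preserves \eqref{eq:job} and \eqref{eq:slot}. If $a\le d_i$ and $b\ge r_i$, then $\pi(a)\le d_i$ and $\pi(b)\ge r_i$, which preserves \eqref{eq:hit}. Neither $\sum_t m_t$ nor the total weight changes, so the value is the same.
\end{proof}

\noindent{\bf Solving and rounding}: Coarse solutions are described by a linear program with $O(n^2)$ variables and constraints, which we solve in polynomial time. In Lemma~\ref{le:round}, the sequences $U_t$ and $V_t$ now change only at points of $T$. There are thus $O(n)$ values of $\theta$ to try, and each gives $O(n)$ distinct intervals, all with endpoints in $T$.

\medskip\noindent{\bf Placing jobs}: In the network of Lemma~\ref{le:assign}, merge the slots of each cell $K$ into one vertex, adding up the capacities of parallel arcs. An integral flow gives each job an amount of at most $|K|$ in this cell, and these amounts total at most $\lceil m_t\rceil|K|$ for a slot $t$ of $K$. Write them one after another into rows of length $|K|$, following McNaughton's wrap-around rule~\cite{McN}. Each job gets at most two runs of consecutive slots in $K$. The two runs share no slot, as the amount is at most $|K|$, and no load exceeds $\lceil m_t\rceil$.

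There are $O(n^2)$ runs in all. Each lies within a cell, so Lemma~\ref{le:gap} either leaves it alone or moves it as a block. Between consecutive endpoints of runs and intervals, the supply and the set of running jobs are constant. The schedule of Claim~\ref{cl:stack} can therefore be written down in polynomially many pieces, and we obtain the following.

\begin{theorem}
For every feasible instance on $m$ machines, a schedule of energy at most $2\opt+P$ can be computed in time polynomial in the length of the binary input.
\end{theorem}

\end{document}
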